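\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dt}{\bullet}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
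\newtheorem{ex}[subsection]{Example}

\begin{document}
\title[When direct images of logarithmic differentials decompose]{When direct images of logarithmic differentials decompose}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Koll\'ar \cite{kollar} showed that $\R f_*\omega_X$ is the sum of its shifted cohomology sheaves whenever $X$ is smooth and $f$ is projective. Arapura \cite[thm 2.1]{arapura} derived this from a statement about forms of every degree. For a log smooth map $f:\X\to\Y$ of fs log schemes, he proved that
\begin{equation}\label{eq:main}
\R f_*\Omega^k_{\X/\Y}\cong\bigoplus_i R^if_*\Omega^k_{\X/\Y}[-i]
\end{equation}
under four hypotheses: $f$ is projective, $f$ is exact, $f$ is vertical, and $\Y$ is a log pair, that is, a smooth scheme with a normal crossing divisor. In this note we determine which of these are needed for a proper log smooth map. There are exactly two minimal sufficient sets. If $f$ is vertical and $\Y$ is a log pair, or merely toroidal, then \eqref{eq:main} holds with neither projectivity nor exactness. If $f$ is vertical, projective and exact, then it holds over an arbitrary base. We also prove \eqref{eq:main} for proper vertical saturated maps to a base with rational singularities and generically trivial log structure. By contrast, it can fail for a smooth proper family of genus one curves over a log canonical surface. Finally, if verticality is dropped over a toroidal base, then for $0\le k\le d$, where $d$ is the relative dimension, \eqref{eq:main} remains valid in general precisely when $k=0$ or $d\le 1$.

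The result over an arbitrary base is the easiest one. It follows by Arapura's method, which is to apply Deligne's criterion \cite{deligne} to all degrees $k$ at once, together with the later work of Fujisawa and Nakayama \cite{fn}. In the other cases there is no Lefschetz operator, and $f$ need not be flat. We show instead that the sheaves $R^if_*\Omega^k_{\X/\Y}$ are torsion free, and that $\Omega^k_{\X/\Y}$ is a retract of the derived image of the corresponding sheaf on a projective weakly semistable model. These two facts together force the decomposition. For projective vertical maps to a toroidal base, the first can be read off from Kato, Matsubara and Nakayama \cite[thm 8.1]{kmn}. For exact maps to a log pair it is due to Illusie, Kato and Nakayama \cite{ikn}. The second extends to all degrees the trace argument that Arapura used for $\omega_X$. For a recent logarithmic version of Koll\'ar's results in top degree, based on Hodge modules, see \cite[\S 2.3]{bt}.

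The first section states the results that we quote, the second contains the positive results, and the third contains the counterexamples. All schemes are separated and of finite type over $\C$. All log schemes are fs, and their fibre products are taken in the fs category.

\section{Background from log geometry}

General references are \cite{kato,ogus}. As in \cite{arapura}, the log schemes $\X,\Y,\ldots$ have underlying schemes $X,Y,\ldots$. We write $X^\circ$ for the open set where the log structure is trivial. For a proper log smooth map $f:\X\to\Y$, put
$$V^k(f)=\R f_*\Omega^k_{\X/\Y}.$$
The relative dimension $d$ is the rank of $\Omega^1_{\X/\Y}$. If $f$ is vertical, then $X^\circ=f^{-1}Y^\circ$. If $f$ is saturated, then it is exact and flat with reduced fibres, and its base changes have the usual fibre products as underlying schemes. Log smooth, exact, saturated and vertical maps are stable under base change.

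We call $\X$ {\em toroidal} if it is log smooth over $\C$. In this case $X$ is normal with rational singularities, $X^\circ$ is dense, and the log structure consists of the functions invertible on $X^\circ$ \cite{toric}. Hence for any log scheme $\Y$, a map of schemes $X\to Y$ sending $X^\circ$ into $Y^\circ$ underlies a unique map $\X\to\Y$. A log blow up $\pi:\X'\to\X$ of a toroidal log scheme satisfies $\R\pi_*\OO_{X'}=\OO_X$. Since it is log \'etale, it follows that
\begin{equation}\label{eq:blowup}
\R\pi_*\Omega^k_{\X'/\Y}=\Omega^k_{\X/\Y}
\end{equation}
when $\X$ is log smooth over $\Y$. One can choose $\pi$ so that $\X'$ is a log pair \cite{niziol}.

Suppose that $\Y$ has a chart $P$ with $P^{gp}$ torsion free. The {\em root cover} $\rho:\Y_n\to\Y$ is the pullback of $\Spec\C[\frac1nP]\to\Spec\C[P]$. The finite group $G$ dual to $\frac1nP^{gp}/P^{gp}$ acts on it. Let $f_n:\X_n\to\Y_n$ be the base change of $f$. If $P\to Q$ is a local chart of $f$, then $X_n\to X$ is the pullback of $\Spec\C[Q']\to\Spec\C[Q]$, where $Q'$ is the saturated pushout of $Q$ and $\frac1nP$. We have $Q'\cap Q^{gp}=Q$, so $\C[Q']^G=\C[Q]$. As the relative differentials pull back, this gives
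\begin{equation}\label{eq:root}
R^qf_*\Omega^k_{\X/\Y}=\bigl(\rho_*R^qf_{n*}\Omega^k_{\X_n/\Y_n}\bigr)^G.
\end{equation}
If $f$ is exact, then $f_n$ is saturated for $n$ sufficiently divisible \cite[A.4.3]{ikn}. In general, $f$ becomes exact after base change to a log blow up of $\Y$ \cite[A.4.4]{ikn}. The pullback of $\Y_n$ to a log blow up is, on each standard chart, the $n$th root cover. Therefore $f$ always becomes saturated over some log blow up of some $\Y_n$.

We need the following results from Hodge theory. Those proved in the analytic category apply here by GAGA.

\begin{thm}[Illusie, Kato, Nakayama {\cite[cor 7.2, thm 6.3]{ikn}}]\label{thm:ikn}
Let $f:\X\to\Y$ be proper, log smooth and saturated, with $\Y$ a log pair. Then the sheaves $R^qf_*\Omega^k_{\X/\Y}$ are locally free, the Hodge to de Rham spectral sequence degenerates, and the logarithmic Gauss--Manin connection on $\R^nf_*\Omega^\dt_{\X/\Y}$ has nilpotent residues.
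\end{thm}

\begin{thm}[Fujisawa, Nakayama {\cite[thms 2.2, 2.5, cor 2.7]{fn}}]\label{thm:fn}
Let $f:\X\to\Y$ be projective, log smooth, saturated and vertical.
\begin{enumerate}
\item[(i)] The sheaves $R^qf_*\Omega^k_{\X/\Y}$ are locally free and commute with any base change, and the Hodge to de Rham spectral sequence degenerates.
\item[(ii)] If $\Y$ is the standard log point $(\Spec\C,\N)$, then $H^n(X,\Omega^\dt_{\X/\Y})$ with its Hodge filtration underlies a polarized log Hodge structure of weight $n$. The Lefschetz decomposition holds for the class of any ample line bundle.
\end{enumerate}
\end{thm}

\begin{thm}[Schmid \cite{schmid}, Kashiwara {\cite[prop 1.11.3]{kashiwara}}]\label{thm:ext}
Given an admissible variation of mixed Hodge structure with unipotent local monodromy on the complement of a normal crossing divisor in a complex manifold, the Hodge filtration extends to a filtration of Deligne's canonical extension by subbundles.
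\end{thm}

Admissibility is tested on discs, so it is preserved by pullback. It holds for the cohomology of the complement of a relative normal crossing divisor in a smooth proper algebraic family \cite{sz,kashiwara,saito}.

Lastly, we use two facts from birational geometry. The first is weak semistable reduction, translated into log language as in \cite[rmk 3.6.6]{it} and \cite[\S1]{arapura}.

\begin{thm}[Abramovich, Karu \cite{ak}]\label{thm:ak}
Let $X_0\to Y_0$ be a surjective map of projective varieties with geometrically integral generic fibre. There are an alteration $Y'\to Y_0$ and a modification $X'$ of the main component of $X_0\times_{Y_0}Y'$, such that $X'\to Y'$ underlies a projective, log smooth, saturated and vertical map to a log pair.
\end{thm}

\begin{thm}[Kov\'acs \cite{kovacs}, Bhatt {\cite[thm 2.12]{bhatt}}]\label{thm:splinter}
If $X$ has rational singularities and $h:Z\to X$ is proper and surjective, then $\OO_X\to\R h_*\OO_Z$ has a left inverse.
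\end{thm}

\section{Main theorems}

Say that a bounded complex $K$ on $Y$ {\em splits} if $K\cong\bigoplus\cH^q(K)[-q]$ in the derived category. Equivalently, for each $q$ there is a map $\cH^q(K)[-q]\to K$ inducing the identity on $\cH^q$. This shows that a retract of a split complex splits.

\begin{thm}\label{thm:main}
Let $f:\X\to\Y$ be a proper vertical log smooth map. Then $\R f_*\Omega^k_{\X/\Y}$ splits for all $k$ in each of the following cases.
\begin{enumerate}
\item[(a)] $f$ is projective and exact.
\item[(b)] $\Y$ is toroidal.
\item[(c)] $f$ is saturated, $Y$ has rational singularities, and $Y^\circ$ is dense.
\end{enumerate}
\end{thm}

Cases (b) and (c) rest on three lemmas. The first one is formal.

\begin{lemma}\label{lemma:formal}
Let $g:Y'\to Y$ be an alteration of varieties, and let $K$ and $K'$ be bounded complexes with coherent cohomology on $Y$ and $Y'$. Suppose that $K'$ splits, that $K$ is a retract of $\R g_*K'$, and that the sheaves $\cH^q(K)$ are torsion free. Then $K$ splits.
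\end{lemma}

\begin{proof}
Let $a:K\to\R g_*K'$ and $b:\R g_*K'\to K$ satisfy $ba=1$. A splitting of $K'$ gives
$$\cH^q(\R g_*K')=g_*\cH^q(K')\oplus\bigoplus_{j>0}R^jg_*\cH^{q-j}(K').$$
The terms with $j>0$ are torsion because $g$ is generically finite, so $\cH^q(b)$ kills them. Let $a_0$ be the component of $\cH^q(a)$ in the first summand. Then
$$\cH^q(K)[-q]\xrightarrow{a_0}g_*\cH^q(K')[-q]\to\R g_*\cH^q(K')[-q]\to\R g_*K'\xrightarrow{b}K$$
induces $\cH^q(ba)=1$ on $\cH^q$.
\end{proof}

In the next two lemmas $f$ is not assumed to be vertical.

\begin{lemma}\label{lemma:tf}
Let $f:\X\to\Y$ be a proper log smooth map satisfying (b) or (c). Then $X$ has rational singularities, each of its components dominates a component of $Y$, and the sheaves $R^qf_*\Omega^k_{\X/\Y}$ are torsion free.
\end{lemma}

\begin{proof}
We may take $Y$ connected. Assume (c) first. Choose a resolution $p:Y'\to Y$ and a normal crossing divisor containing $p^{-1}(Y-Y^\circ)$. This gives a map $\Y'\to\Y$ from a log pair. Let $f':\X'\to\Y'$ be the base change. Then $\X'$ is toroidal and $X'=X\times_YY'$. Since $f$ is flat, the components of $X$ dominate $Y$, the projection $\pi:X'\to X$ is birational, and $\R\pi_*\OO_{X'}=f^*\R p_*\OO_{Y'}=\OO_X$. So $X$ has rational singularities. By theorem \ref{thm:ikn}, all the sheaves $R^qf'_*\Omega^k_{\X'/\Y'}$ are locally free. Hence the dimension of $H^q(X_y,\Omega^k_{\X/\Y}|_{X_y})$ is independent of $y\in Y$. As $Y$ is reduced, Grauert's theorem shows that $R^qf_*\Omega^k_{\X/\Y}$ is locally free.

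Now assume (b). Then $\X$ is toroidal and $X^\circ\to Y^\circ$ is smooth, so only the last assertion needs proof. It is \'etale local near a closed point $y$. We can therefore assume that there is a strict \'etale map $\Y\to\Spec\C[P]\times\Aff^m$ taking $y$ to the origin, where $P$ has no nonzero units. Let $N=\Hom(P^{gp},\Z)$, and let $\sigma\subset N_\R$ be the cone dual to $P$. A root cover of $\Y$ has the same form, with a single point over $y$. By \eqref{eq:root}, it suffices to show that after replacing $f$ by some $f_n$, the sheaves in question are free near $y$.

After such a replacement, there is a log blow up $p:\Y'\to\Y$, given by a subdivision of $\sigma$, for which the base change $f':\X'\to\Y'$ is saturated. Subdividing further, we make $\Y'$ a log pair. By \eqref{eq:blowup},
$$V^k(f)=\R p_*V^k(f').$$
We claim that $y$ has an analytic neighbourhood $B$ such that the vector bundles $R^qf'_*\Omega^k_{\X'/\Y'}$ are trivial on $p^{-1}B$. Since $\R p_*\OO_{Y'}=\OO_Y$, the claim implies that their higher direct images under $p$ vanish near $y$, and that $R^qf_*\Omega^k_{\X/\Y}=p_*R^qf'_*\Omega^k_{\X'/\Y'}$ is free there.

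To prove the claim, let $\cV=\R^{k+q}f'_*\Omega^\dt_{\X'/\Y'}$, with its Hodge filtration $F$. Over $Y^\circ$, a log blow up turns $\X$ into a smooth proper family with a relative normal crossing divisor. So by \eqref{eq:blowup}, $(\cV,F)|_{Y^\circ}$ underlies an admissible variation of mixed Hodge structure $H$. By theorem \ref{thm:ikn}, $H$ has unipotent monodromy about the boundary of $Y'$, the bundle $\cV$ is its canonical extension, and $F$ is a filtration by subbundles with $Gr^k_F\cV=R^qf'_*\Omega^k_{\X'/\Y'}$.

Fix finitely many nonzero generators of $P$. For small $\epsilon$, let $B=B_\epsilon$ be the neighbourhood of $y$ on which these generators and the coordinates of $\Aff^m$ have modulus less than $\epsilon$. Let $\nu=-\log|\cdot|:\Hom(P^{gp},\C^*)\to N_\R$. Then $B^\circ=B\cap Y^\circ$ is the product of a polydisc with the preimage under $\nu$ of a convex open set. Thus $\pi_1(B^\circ)=N$. A maximal cone of the subdivision provides a basis of $N$ made of loops about boundary divisors of $Y'$, so all of $N$ acts unipotently on $H$. It follows that $\cV|_{B^\circ}$ has a holomorphic frame $e$ with connection matrix $\sum R_j\dlog t_j$, where the $t_j$ form a basis of $P^{gp}$ and the $R_j$ are constant commuting nilpotent matrices.

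Suppose that $c:Z\to B$ is a holomorphic map from a manifold such that $c^{-1}B^\circ$ is the complement of a normal crossing divisor. In the frame $c^*e$, the connection has logarithmic poles and nilpotent residues. So $c^*e$ is a frame of the canonical extension of $c^*H$. In particular, $p^*e$ is a frame of $\cV$ on $p^{-1}B$.

In the frame $e$, the filtration $F$ is a holomorphic map $\phi$ from $B^\circ$ to a flag variety. We show that $\phi$ extends over a neighbourhood of $y$. Let $v_1,\ldots,v_l\in N$ generate the cone $\sigma$, and define
$$c:\C^l\times\C^m\to\Spec\C[P]\times\C^m$$
by $c^*a=\prod z_i^{\langle a,v_i\rangle}$ for $a\in P$, and by the identity on $\C^m$. It takes $0$ to the origin, so it maps a small polydisc $\Delta$ of radius $\delta$ into $B$. By theorem \ref{thm:ext}, $\phi\circ c$ extends holomorphically to $\Delta$. After shrinking $\delta$, its image lies in a bounded part of an affine chart of the flag variety. The $v_i$ span $N_\R$, so $c$ is surjective on compact tori. Consequently
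$$c(\Delta)\cap Y^\circ=\nu^{-1}(w+\operatorname{int}\sigma)\times\{z\in\C^m:|z_i|<\delta\},\qquad w=-(\log\delta)\sum v_i.$$
This set contains $B_{\epsilon'}^\circ$ for small $\epsilon'$. Thus $\phi$ is bounded on $B^\circ_{\epsilon'}$ in the affine chart, and it extends to $B_{\epsilon'}$ because $Y$ is normal.

The filtration $F$ of $\cV$ agrees with $\phi\circ p$ on a dense open subset of $p^{-1}B_{\epsilon'}$, hence on all of it. So $Gr_F^k\cV$ is the pullback of a vector bundle on $B_{\epsilon'}$. Shrinking once more proves the claim.
\end{proof}

\begin{lemma}\label{lemma:retract}
Let $f:\X\to\Y$ be a proper log smooth map satisfying (b) or (c), with $X$ and $Y$ connected. Suppose that $k=0$ or that $X^\circ=f^{-1}Y^\circ$. Then there are an alteration $g:Y'\to Y$ and a projective, log smooth, saturated and vertical map $f':\X'\to\Y'$, such that $V^k(f)$ is a retract of $\R g_*V^k(f')$.
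\end{lemma}

\begin{proof}
By lemma \ref{lemma:tf}, $f$ is a surjective map of varieties. Compactify it to $\bar X\to\bar Y$. As $f$ is proper, $X$ is the full preimage of $Y$. By Chow's lemma, $\bar X\to\bar Y$ is dominated by a map of projective varieties $X_0\to Y_0$, where $\C(X_0)=\C(X)$ and $\C(Y_0)$ is the algebraic closure of $\C(Y)$ in $\C(X)$. Apply theorem \ref{thm:ak}, and keep the part lying over $Y$. Then pull the family back to a log resolution of its base whose boundary contains the preimages of both the old boundary and $Y-Y^\circ$. The outcome is a commutative square
$$\xymatrix{X'\ar[r]^h\ar[d]_{f'}&X\ar[d]^f\\ Y'\ar[r]^g&Y}$$
in which $g$ and $h$ are alterations, $f'$ has the stated properties, $\Y'=(Y',D')$ is a log pair, and $g(Y'^\circ)\subset Y^\circ$. Moreover, $\C(X')$ is generated by $\C(X)$ and $\C(Y')$.

It is enough to show that $\Omega^k_{\X/\Y}$ is a retract of $\R h_*\Omega^k_{\X'/\Y'}$. For $k=0$, this is theorem \ref{thm:splinter}. So assume that $X^\circ=f^{-1}Y^\circ$. Then $h(X'^\circ)\subset X^\circ$, and the square is a square of log schemes. Factor $h$ as
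$$\X'\xrightarrow{h_1}\X_1\xrightarrow{h_2}\X,$$
where $\X_1$ is the connected component of $\X\times_\Y\Y'$ containing the image of $\X'$. It is toroidal, being log smooth over $\Y'$. The map $h_1$ is proper, and it is birational by the description of $\C(X')$. Both $X'^\circ$ and $X_1^\circ$ are the preimages of $Y'^\circ$. Hence $h_1$ is an isomorphism of log schemes over an open set $W\subset X_1$ whose complement has codimension at least two.

Consider the line bundle
$$\cN=\Omega^d_{\X'/\Y'}\otimes h^*(\Omega^d_{\X/\Y})^{-1}=\Omega^d_{\X'/\Y'}\otimes h_1^*(\Omega^d_{\X_1/\Y'})^{-1}.$$
Pullback of $d$-forms defines a section $s$ of $\cN$ with no zeros over $W$. Since $X_1$ is normal, $s$ identifies $\OO_{X_1}$ with $h_{1*}\cN$. The reduced boundary of $X'$ is $f'^*D'$, because $f'$ is vertical and saturated. The formula for the canonical sheaf of a toric variety then gives
$$\omega_{X'}\cong\Omega^{\dim X'}_{\X'}(-f'^*D')\cong\Omega^d_{\X'/\Y'}\otimes f'^*\omega_{Y'},$$
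as in \cite[lemma 2.4]{arapura}. So $\cN$ differs from $\omega_{X'}$ by the pullback of a line bundle on $X_1$. As $X'$ has rational singularities, Grauert--Riemenschneider vanishing yields $R^jh_{1*}\cN=0$ for $j>0$. Thus $\R h_*\cN=\R h_{2*}\OO_{X_1}$, and by theorem \ref{thm:splinter} the map $s:\OO_X\to\R h_*\cN$ has a left inverse.

Wedge product with forms pulled back from $X$ gives a map
$$\Omega^k_{\X'/\Y'}\to\mathcal{H}om\bigl(h^*\Omega^{d-k}_{\X/\Y},\Omega^d_{\X'/\Y'}\bigr)\cong h^*\Omega^k_{\X/\Y}\otimes\cN.$$
Its composite with $h^*\Omega^k_{\X/\Y}\to\Omega^k_{\X'/\Y'}$ is $1\otimes s$. By the projection formula, the composite
$$\Omega^k_{\X/\Y}\to\R h_*\Omega^k_{\X'/\Y'}\to\Omega^k_{\X/\Y}\otimes\R h_*\cN$$
is also $1\otimes s$. It has a left inverse, and therefore so does the first arrow.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We may assume that $X$ and $Y$ are connected, so that $d$ is constant.

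In case (a), we follow \cite{arapura}. Let $\eta\in H^1(X,\Omega^1_{\X/\Y})$ be the class of a relatively ample line bundle. Cup product with $\eta$ defines $L:V\to V[2]$, where $V=\bigoplus_kV^k(f)[-k]$. By \cite[thm 1.5]{deligne}, $V$ splits as soon as $L^i:\cH^{d-i}(V)\to\cH^{d+i}(V)$ is bijective for all $i\ge0$. Its summands then split as well. So we must show that
\begin{equation}\label{eq:HL}
L^i:R^qf_*\Omega^p_{\X/\Y}\to R^{q+i}f_*\Omega^{p+i}_{\X/\Y}
\end{equation}
is bijective for all integers $p,q$ with $p+q=d-i$.

Unlike the splitting itself, this assertion is \'etale local on $Y$. The identification \eqref{eq:root} commutes with $L$, so we may replace $f$ by $f_n$ and assume that it is saturated. Every closed point of $Y$ is the image of a map from the standard log point. By theorem \ref{thm:fn}(i) and Nakayama's lemma, we may therefore assume that $\Y$ is the standard log point.

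Put $h^{p,q}=\dim H^q(X,\Omega^p_{\X/\Y})$. By theorem \ref{thm:fn}(ii), $h^{p,q}=h^{q,p}$, and the de Rham Lefschetz map
$$H^{d-i}(X,\Omega^\dt_{\X/\Y})\to H^{d+i}(X,\Omega^\dt_{\X/\Y})$$
is surjective. The scheme $X$ is Cohen--Macaulay with dualizing sheaf $\Omega^d_{\X/\Y}$ \cite[thm 2.21]{tsuji}. Serre duality now gives $h^{p,q}=h^{d-q,d-p}=h^{p+i,q+i}$ when $p+q=d-i$. Hence the Lefschetz map is bijective, and it carries $F^p$ into the subspace $F^{p+i}$ of the same dimension. It therefore induces bijections on the graded pieces, and these are the maps \eqref{eq:HL}. This proves (a).

In cases (b) and (c), lemma \ref{lemma:retract} exhibits $V^k(f)$ as a retract of $\R g_*V^k(f')$. The complex $V^k(f')$ splits by (a), and $V^k(f)$ has torsion free cohomology by lemma \ref{lemma:tf}. So lemma \ref{lemma:formal} applies.
\end{proof}

The same lemmas show what survives without verticality.

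\begin{thm}\label{thm:horizontal}
Fix integers $0\le k\le d$.
\begin{enumerate}
\item[(i)] If $k=0$ or $d\le1$, then $\R f_*\Omega^k_{\X/\Y}$ splits for every proper log smooth map of relative dimension $d$ satisfying (b) or (c).
\item[(ii)] Otherwise, there are a smooth map $f:X\to Y$ of smooth projective varieties, of relative dimension $d$, and a divisor $E\subset X$ smooth over $Y$, such that $\R f_*\Omega^k_{X/Y}(\log E)$ does not split.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), take $X$ and $Y$ connected. If $k=0$ or $X^\circ=f^{-1}Y^\circ$, the last paragraph of the previous proof applies. In the remaining case $k=d=1$, and over $Y^\circ$ we have a smooth family of curves with a nonempty boundary divisor $E$, finite \'etale over $Y^\circ$. Since $X$ is irreducible, Stein factorization shows that $E$ meets every component of a general fibre. Hence the sheaves $R^qf_*\Omega^1_{\X/\Y}$ with $q>0$ vanish generically. By lemma \ref{lemma:tf} they vanish everywhere, and $V^1(f)$ is a sheaf.

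For (ii), examples \ref{ex:k1} and \ref{ex:k2} below treat $d=2$ and $k=1,2$. Replacing $(X,E)$ by its product with $\PP^{d-2}$ replaces $V^k(f)$ by $\bigoplus_{j=0}^{d-2}V^{k-j}(f)[-j]$. When $1\le k\le d$, this has a shift of $V^1(f)$ or of $V^2(f)$ as a summand.
\end{proof}

\section{Some counterexamples}

If a complex $K$ on $Y$ splits, then $H^q(Y,K)\to H^0(Y,\cH^q(K))$ is surjective. Most of our examples violate this. The first two satisfy all of Arapura's hypotheses except verticality.

\begin{ex}\label{ex:k1}
Let $C$ be a smooth projective curve of genus at least two, let $Y=\Pic^1(C)$, and let $\cP$ be a Poincar\'e bundle on $C\times Y$. Let $\pi:X=\PP(\OO\oplus\cP)\to C\times Y$, and let $E$ be the union of the two obvious sections. The sheaf $\Omega^1_{X/Y}(\log E)$ is locally generated by $\omega_C$ and $\dlog t$, where $t$ is a fibre coordinate. So it equals $\pi^*\cA$ for an extension
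$$0\to pr_C^*\omega_C\to\cA\to\OO_{C\times Y}\to0$$
whose class $\gamma$ is, up to sign, the image of $c_1(\cP)$. Thus $V^1(f)=\R pr_{Y*}\cA$. The K\"unneth decomposition of the Poincar\'e class has the form
$$\gamma=\theta\otimes1+\sum\omega_i\otimes\beta_i,$$
where $\theta$ generates $H^1(C,\omega_C)$, and $\{\omega_i\}$ and $\{\beta_i\}$ are bases of $H^0(C,\omega_C)$ and $H^1(Y,\OO_Y)$. Since $\theta\ne0$, the long exact sequence gives $R^1pr_{Y*}\cA\cong H^1(C,\OO_C)\otimes\OO_Y$.

Choose $x\in H^1(C,\OO_C)$ with $\omega_1x=\theta$ and $\omega_ix=0$ for $i>1$. If $V^1(f)$ splits, then $x$ lifts to $H^1(C\times Y,\cA)$. So there is $\beta\in H^1(Y,\OO_Y)$ with
$$0=\gamma\cup(x\otimes1+1\otimes\beta)=\theta\otimes(\beta-\beta_1)+\sum\omega_i\otimes\beta_i\beta.$$
This forces $\beta=\beta_1$ and then $\beta_2\beta_1=0$, which is false on an abelian variety.
\end{ex}

\begin{ex}\label{ex:k2}
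Let $S$ be a projective K3 surface with a fixed point free involution $\iota$. The quotient is an Enriques surface, so $\iota^*=-1$ on $H^2(S,\OO_S)$. Put $Y=S$, and let $Z\subset S\times Y$ be the disjoint union of the graphs of the identity and of $\iota$. Let $X$ be the blow up along $Z$, with exceptional divisor $E$. The complex
$$K=\R f_*\OO_X(-E)=\R pr_{Y*}I_Z$$
has locally free cohomology, namely $\cH^1(K)\cong\OO_Y$ and $\cH^2(K)=H^2(S,\OO_S)\otimes\OO_Y$. By duality, $V^2(f)=\R f_*\omega_{X/Y}(E)$ splits if and only if $K$ does.

If $K$ splits, then a generator $\xi$ of $H^2(S,\OO_S)$ lifts to $H^2(S\times Y,I_Z)$. The image of the lift in $H^2(S\times Y,\OO)$ is a class $\xi\otimes1+1\otimes\tau$ which vanishes on both graphs. Then $\xi+\tau=0$ and $-\xi+\tau=0$, a contradiction. In particular, Koll\'ar's decomposition fails for the log canonical sheaf $\omega_X(E)$.
\end{ex}

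The next two examples show that neither exactness nor projectivity can be omitted from (a). A log blow up is used in \cite[rmk 2.3.1]{fn} to show that local freeness requires exactness. To obstruct the splitting we need one with a higher direct image.

\begin{ex}\label{ex:nonexact}
Let $C\subset\PP^3$ be a smooth intersection of two quartics, so that $\omega_C=\OO_C(4)$. Let $Y\subset\Aff^4$ be the cone over $C$, with the log structure pulled back from the toric one on $\Aff^4$. Let $f:\X\to\Y$ be the base change of the log blow up of the origin. This map is projective, log \'etale and vertical. The blow up of $\Aff^4$ is the relative spectrum of $\bigoplus_{n\ge0}\OO_{\PP^3}(n)$ over $\PP^3$. Dividing by the two quartics, we find that $X$ is the relative spectrum of
$$\bigoplus_{0\le n<4}\OO_{\PP^3}(n)\oplus\bigoplus_{n\ge4}\OO_C(n).$$
So $H^1(X,\OO_X)=H^1(C,\omega_C)=\C$. The map $f$ is an isomorphism over the complement $j:U\to Y$ of the vertex, and $H^1(X,\OO_X)$ injects into $H^1(U,\OO_U)=\bigoplus_{n\in\Z}H^1(C,\OO_C(n))$. A splitting would therefore give a composite
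$$R^1f_*\OO_X[-1]\to\R f_*\OO_X\to\R j_*\OO_U$$
which is nonzero on $\cH^1$. But the source is supported at the vertex, so the composite vanishes by adjunction.
\end{ex}

Nonprojective torsors under elliptic curves over singular bases go back to Raynaud \cite[XIII]{raynaud}. The following one is adapted to our purpose.

\begin{ex}\label{ex:nonproj}
Let $A\subset\PP^2$ be the elliptic curve $z^3=x^3+y^3$, and let $Y\subset\PP^4$ be the surface
$$z^3=x^3+y^3,\qquad uv=xy.$$
Each of the open sets $Y_1=\{u\ne0\}$ and $Y_2=\{v\ne0\}$ is the affine cone over $A$. The complement $W$ of the two vertices is smooth, so $Y$ is normal and log canonical. Let $\alpha:W\to A$ be the projection, and put $U_i=W\cup Y_i$. Glue $A\times U_1$ to $A\times U_2$ over $U_1\cap U_2=W$ by $(a,w)\mapsto(a+\alpha(w),w)$. This produces a smooth proper map of schemes $f:X\to Y$, to which we give the trivial log structures. Translations act trivially on $H^1(A,\OO_A)$, so $R^1f_*\OO_X=H^1(A,\OO_A)\otimes\OO_Y$.

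Suppose that a generator $\xi$ of $H^1(A,\OO_A)$ lifts to $H^1(X,\OO_X)$. On $A\times U_i$ the lift is $\xi\otimes1+1\otimes\beta_i$, with $\beta_i\in H^1(U_i,\OO)$. The gluing gives
$$\alpha^*\xi=\beta_1|_W-\beta_2|_W.$$
Let $\Gm$ act by $(u,v)\mapsto(tu,t^{-1}v)$. Since $\alpha$ is invariant, we may replace each $\beta_i$ by its component of weight zero. Both $W$ and $W\cap Y_i$ are affine over $A$, and the weight zero parts of their sheaves of algebras are $\OO_A$. Hence
$$H^1(A,\OO_A)\cong H^1(W,\OO)^{\Gm}\cong H^1(W\cap Y_i,\OO)^{\Gm}.$$
The class $\beta_i$ vanishes on the affine set $Y_i$, and therefore on $W$. So $\alpha^*\xi=0$, contradicting the first isomorphism. Thus $\R f_*\OO_X$ does not split.
\end{ex}

This also shows that rational singularities cannot be replaced by log canonical ones in (c). The other two conditions in (c) are needed as well, even when $Y$ is smooth.

\begin{ex}
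In example \ref{ex:nonproj}, forgetting $z$ makes $Y$ a cyclic triple cover of the smooth quadric $Q=\{uv=xy\}$. Give $Q$ the log structure with local charts $\N\to\OO_Q$ sending $1$ to an equation of $\{x^3+y^3=0\}$. Give $Y$ the analogous structure defined by $z$, and pull it back to $X$. Then $Y\to Q$ is Kummer log \'etale. So $X\to Q$ is proper, log smooth, vertical and exact, and $Q^\circ$ is dense. Since $Y\to Q$ is finite, $\xi$ is still a section of the first direct image of $\OO_X$ which does not lift. So ``saturated'' cannot be weakened to ``exact'' in (c).
\end{ex}

\begin{ex}
Keep $C$, $Y$, $\cP$ and $\cA$ from example \ref{ex:k1}, and let $\Y$ be the product of $Y$ with the standard log point. Let $\mathcal T$ be the log special fibre of a Tate curve, a cycle of three rational curves. The group $\Gm$ acts on $\mathcal T$ over the log point by scaling the Tate coordinate $t$, and $\dlog t$ generates the relative differentials. Let $\pi:\X\to C\times\Y$ be the bundle with fibre $\mathcal T$ associated to $\cP$. Then $f:\X\to\Y$ is proper, log smooth, saturated and vertical, and again $\Omega^1_{\X/\Y}\cong\pi^*\cA$. A node of $\mathcal T$ gives a section of the map of schemes $\pi$. Hence $\R pr_{Y*}\cA$ is a retract of $V^1(f)$, which therefore does not split. Here $Y^\circ$ is empty.
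\end{ex}

\begin{cor}
Consider the following four conditions on a proper log smooth map $f:\X\to\Y$: $f$ is projective, $f$ is exact, $f$ is vertical, $\Y$ is a log pair. A set of these conditions implies \eqref{eq:main} for all $k$ if and only if it contains either the first three or the last two.
\end{cor}

\begin{proof}
Sufficiency is theorem \ref{thm:main}(a) and (b). A set which omits verticality is ruled out by example \ref{ex:k1}. Any other set not covered by the theorem is contained in \{vertical, projective\} or in \{vertical, exact\}. These are ruled out by examples \ref{ex:nonexact} and \ref{ex:nonproj}.
\end{proof}

\begin{remark}
We have not decided whether theorem \ref{thm:horizontal}(i) also holds under (a). In particular, we do not know whether $\R f_*\OO_X$ splits for every projective exact log smooth map over an arbitrary base.
\end{remark}

\end{document}
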